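\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Prime iterates and the Hilbert-Smith conjecture]{Prime iterates and the symplectic Hilbert-Smith conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

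\begin{abstract}
We give a short proof of Shelukhin's theorem that every continuous action of the $p$-adic integers by Hamiltonian homeomorphisms of a closed symplectically aspherical manifold is trivial. We show that the prime iterates of a Hamiltonian homeomorphism other than the identity have no uniformly convergent subsequence. This excludes all non-trivial compact groups, finite or infinite, at once. The proof rests on one inequality between smooth maps, which we derive directly from the equivariant product of Shelukhin and Zhao. It needs no roots, no barcodes of homeomorphisms, no comparison of coefficient rings, and no arithmetic beyond the infinitude of primes.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results}

The Hilbert-Smith conjecture predicts that only Lie groups occur among the locally compact groups acting continuously and faithfully on connected manifolds. By the structure theory developed for Hilbert's fifth problem, it comes down to excluding the groups $\Z_p$ of $p$-adic integers. This was done in dimensions one and two by Montgomery-Zippin \cite{MZ}, in dimension three by Pardon \cite{Pardon}, and in all dimensions for smooth actions by Bochner-Montgomery \cite{BM} and for Lipschitz actions by Repov\v{s}-\v{S}\v{c}epin \cite{RS}. A proof of the full conjecture was recently announced in \cite{OAI}.

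Our subject is the symplectic version proved by Shelukhin \cite{S}. Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension $2n$ which is symplectically aspherical: both $[\om]$ and $c_1(TM)$ vanish on $\pi_2(M)$. Fix a Riemannian distance on $M$, and let $d_{C^0}(f,g)$ be the maximum over $x \in M$ of the distance from $f(x)$ to $g(x)$. The group $\ol{\Ham}(M,\om)$ of Hamiltonian homeomorphisms consists of the homeomorphisms that are $d_{C^0}$-limits of elements of the group $\Ham(M,\om)$ of Hamiltonian diffeomorphisms. It carries the topology defined by $d_{C^0}$.

\begin{thm}[{\cite[Theorem 1]{S}}]\label{thm: main}
For every prime $p$, every continuous homomorphism $\Z_p \to \ol{\Ham}(M,\om)$ is trivial.
\end{thm}

\begin{rmk}
Theorem \ref{thm: main} is not a special case of the Hilbert-Smith conjecture, since it also forbids actions that factor through $\Z/p^k$. The absence of torsion is due to Polterovich \cite{P} for $\Ham(M,\om)$, and to unpublished work of Shelukhin-Wilkins \cite{SW} for $\ol{\Ham}(M,\om)$. We use none of \cite{OAI,P,SW}.
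\end{rmk}

We obtain Theorem \ref{thm: main} from a stronger statement about a single map.

\begin{thm}\label{thm: iterates}
Let $g \in \ol{\Ham}(M,\om)$, $g \neq \id$. Then the sequence $(g^q)$, indexed by the primes $q$, has no uniformly convergent subsequence. In particular, $\ol{\Ham}(M,\om)$ has no non-trivial compact subgroup.
\end{thm}

Let us compare the proof with the earlier one. In \cite{S} one fixes a generator of the action and studies its $q$-th roots, for primes $q \equiv 1 \bmod p^k$ supplied by Dirichlet's theorem. The roots are estimated by a sharpened form \cite[Theorem 6]{S} of an inequality from \cite{SW}, which involves the barcode of a homeomorphism over $\F_q$. To make the estimates uniform in $q$, barcodes and spectral norms over $\F_q$ are compared with those over $\Q$, and spectral norms also with those over $\Z$.

We keep the Floer-theoretic idea of \cite{S,SW}: apply the $\Z/q$-equivariant power operation for a large prime $q$, return to ordinary Floer cohomology at the price of one boundary depth per degree, and note that few degrees are expensive. The first two steps make up Lemma \ref{lma: descent}, which we prove in full. We change the rest in two ways. First, we iterate instead of extracting roots, so that compactness is the only property of $\Z_p$ that matters. Second, we compare all the iterates with one smooth non-degenerate map near their limit. The generators of its Floer complex and their actions do not depend on the coefficient field, so uniformity in $q$ is automatic. The outcome is Theorem \ref{thm: ineq}, which mentions only diffeomorphisms. Floer theory is never applied to a homeomorphism.

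We now fix conventions and list the standard facts that we need. Let $\bK$ be a field. A Hamiltonian $H \in C^\infty(\R/\Z \times M)$ has time-one map $\phi_H$. The Hamiltonians
\[ \ol{H}(t,x) = -H(-t,x), \qquad H^{(q)}(t,x) = qH(qt,x) \]
generate $\phi_H^{-1}$ and $\phi_H^q$. The action of a contractible one-periodic orbit $x$ is $\cA(x) = \int_0^1 H(t,x(t))\,dt - \int_{\ol{x}}\om$, where $\ol{x}$ is any disk bounding $x$. The set of these actions is $\Spec(H)$. For non-degenerate $H$, the finitely many such orbits form a $\bK$-basis of the Floer cochain complex $(CF^*(H),d)$. It is $\Z$-graded so that $HF^i(H) \cong H^i(M;\bK)$. The action of a cochain is the least action of an orbit appearing in it, with $\cA(0)=+\infty$, and $d$ does not decrease action. Set
\begin{align*}
c(H) &= \max\{\cA(x) \;|\; x \text{ is a homogeneous cocycle and not a coboundary}\},\\
b_i(H) &= \min\{b \geq 0 \;|\; \text{each coboundary } y \in CF^i(H) \text{ is } dz \text{ with } \cA(z) \geq \cA(y)-b\}.
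\end{align*}
Thus $c(H)$ is the largest spectral invariant of $H$, namely that of the top class \cite{Schwarz}, and $b_i(H)$ is Usher's boundary depth in degree $i$ \cite{U-depth}. The spectral norm is
\[ \gamma_{\bK}(\phi_H) = c(H) + c(\ol{H}). \]
It depends only on $\phi_H$, and extends to degenerate maps by continuity in Hofer's metric. The following properties hold over every field.

\begin{enumerate}
\item\label{norm} (Norm; \cite{Schwarz}, \cite[Section 3]{BHS}) The function $\gamma_\bK$ is a conjugation-invariant norm on $\Ham(M,\om)$. It is at most the Hofer norm, and $\gamma_\bK(\phi_H) \leq \diam \Spec(H)$.
\item\label{capacity} (Energy-capacity; \cite{U-sharp}, \cite[Section 3]{BHS}) If $B \subset M$ is a symplectically embedded closed ball of radius $r$ and $\phi(B) \cap B = \emptyset$, then $\gamma_\bK(\phi) \geq \pi r^2$.
\item\label{stability} (Stability; \cite[Theorem C]{KS}) For non-degenerate $F,G$ and every $i \in \Z$,
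\[ b_i(F) \leq b_i(G) + \gamma_\bK(\phi_F\phi_G^{-1}). \]
\item\label{continuity} ($C^0$ continuity; \cite[Section 4]{BHS}) For every $\eps>0$ there is $\delta>0$, independent of $\bK$, such that $\gamma_\bK(\phi)<\eps$ for all $\phi \in \Ham(M,\om)$ with $d_{C^0}(\phi,\id)<\delta$.
\end{enumerate}

All four are also used in \cite{S}. Since our field varies with $q$, Appendix \ref{app} goes through the known arguments for (\ref{stability}) and (\ref{continuity}) to confirm that they are insensitive to it.

\section{Proof of Theorem \ref{thm: main}}

In this section $q$ is an odd prime, coefficients are in $\F_q$, and $\gamma_q = \gamma_{\F_q}$. Let $e_{2k} = u^k$ and $e_{2k+1} = u^k\theta$, for $k \geq 0$, be the usual basis of $H^*(B\Z/q;\F_q)$, so that $\deg e_j = j$. Our one further input is the equivariant product of Shelukhin-Zhao, which extends Seidel's construction \cite{Seidel} for the prime $2$.

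\begin{thm}[{\cite[Theorem A and Section 6]{SZ}}]\label{thm: SZ}
Suppose that $H$ and $H^{(q)}$ are non-degenerate. Give $E = \bigoplus_{j \geq 0} CF^*(H^{(q)})\,e_j$ the total grading and the action $\cA(\sum y_j e_j) = \min_j \cA(y_j)$.
\begin{enumerate}
\item[(a)] There is a $u$-linear differential $D$ of degree one on $E$ which does not decrease action and satisfies
\[ D(y e_j) = \pm (dy)\, e_j + (\text{terms involving } e_k \text{ with } k>j). \]
\item[(b)] Let $\Z/q$ permute the factors of $CF^*(H)^{\otimes q}$ cyclically, and let the action of a tensor product of orbits be the sum of their actions. There is a $u$-linear chain map of degree zero
\[ \mathcal{P}: C^*(\Z/q; CF^*(H)^{\otimes q}) \to E \]
from the complex of group cochains, which does not decrease action and induces an isomorphism in cohomology after $u$ is inverted.
\end{enumerate}
\end{thm}

The assertions about action say that $D$ and $\mathcal P$ respect the action windows $(a,\infty)$ of \cite{SZ}, and the isomorphism is the one for the window $\R$. The complexes in \cite{SZ} are $u$-adically completed. This does not affect homogeneous elements, which are finite sums.

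\begin{lma}\label{lma: descent}
If $H$ and $H^{(q)}$ are non-degenerate, then
\[ q\,c(H) \leq c(H^{(q)}) + \sum_{i=1}^{2nq} b_i(H^{(q)}). \]
\end{lma}

\begin{proof}
Take a homogeneous cocycle $x \in CF^*(H)$, not a coboundary, with $\cA(x) = c(H)$. Then $0 \leq \deg x \leq 2n$. As $q$ is odd, $x^{\otimes q}$ is an invariant cocycle. Its class remains non-zero when $u$ is inverted. Indeed, there is a linear functional $\lambda$ on $CF^*(H)$, supported in the degree of $x$, that kills coboundaries and has $\lambda(x)=1$. Then $\lambda^{\otimes q}$ is an equivariant chain map to the trivial module $\F_q$ taking $x^{\otimes q}$ to $1$, and $u^k \neq 0$ in $H^*(\Z/q;\F_q)$ for all $k$. By Theorem \ref{thm: SZ}(b), the element $w = \mathcal{P}(x^{\otimes q})$ is therefore a homogeneous $D$-cocycle which is not a $D$-coboundary, with
\[ \deg w \leq 2nq, \qquad \cA(w) \geq q\,c(H). \]

Write $w = y e_j + (\text{terms involving } e_k \text{ with } k>j)$, where $y \neq 0$. Call $y$ the leading coefficient of $w$. Its degree $i = \deg w - j$ is at most $2nq$, and $dy = 0$ by Theorem \ref{thm: SZ}(a). If $y$ is a coboundary, choose $z$ of degree $i-1$ with $dz=y$ and $\cA(z) \geq \cA(y) - b_i(H^{(q)})$. Replace $w$ by $w \mp D(ze_j)$, with the sign that cancels $ye_j$. The new cocycle is cohomologous to $w$, hence non-zero. Its action is at least $\cA(w) - b_i(H^{(q)})$, and its leading coefficient has degree less than $i$.

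Repeat this step as long as possible. Since $CF^*(H^{(q)})$ is finite-dimensional, we reach a leading coefficient $y'$ which is not a coboundary. Floer cohomology vanishes in negative degrees, so $\deg y' \geq 0$. The steps thus took place in distinct degrees between $1$ and $2nq$, and
\[ c(H^{(q)}) \geq \cA(y') \geq q\,c(H) - \sum_{i=1}^{2nq} b_i(H^{(q)}). \qedhere \]
\end{proof}

\begin{thm}\label{thm: ineq}
For every non-degenerate $\psi \in \Ham(M,\om)$ there is a constant $C(\psi)$ such that, for all $h \in \Ham(M,\om)$ and all odd primes $q$,
\[ \gamma_q(h) \leq \frac{C(\psi)}{q} + (4n+1)\,\gamma_q(h^q\psi^{-1}). \]
\end{thm}

\begin{proof}
Write $\psi = \phi_G$. Let $m$ be the number of contractible one-periodic orbits of $G$, and let $s = \diam\Spec(G)$. Neither number depends on $q$, and both are the same for $\ol{G}$. Each $b_i(G)$ is at most $s$, and it vanishes unless some orbit has degree $i$. Hence $\sum_i b_i(G) \leq ms$.

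For fixed $q$, both sides of the desired inequality are Hofer-continuous in $h$. After a generic perturbation we may thus assume that $h = \phi_H$ with $H$ and $H^{(q)}$ non-degenerate. Put $\eta = \gamma_q(h^q\psi^{-1})$. Lemma \ref{lma: descent} and property (\ref{stability}) give
\[ q\,c(H) \leq c(H^{(q)}) + ms + 2nq\,\eta. \]
We have $\gamma_q(h^{-q}\psi) = \eta$ by (\ref{norm}), and $\ol{H}^{(q)} = \ol{H^{(q)}}$. So the same argument applied to $\ol{H}$ and $\ol{G}$ gives
\[ q\,c(\ol{H}) \leq c\big(\ol{H^{(q)}}\big) + ms + 2nq\,\eta. \]
Add the two inequalities, and note that $\gamma_q(h^q) \leq \gamma_q(\psi) + \eta \leq s+\eta$ by (\ref{norm}). We obtain
\[ q\,\gamma_q(h) \leq (2m+1)s + (4nq+1)\,\eta, \]
which proves the theorem with $C(\psi) = (2m+1)s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: iterates}]
Let $g \in \ol{\Ham}(M,\om)$, $g \neq \id$. Choose a symplectically embedded closed ball $B$, of radius $r>0$, with $g(B) \cap B = \emptyset$. Let $\delta$ be given by property (\ref{continuity}) for $\eps = \pi r^2/(8n+2)$.

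Suppose that $g^q$ converges uniformly along an infinite set $\mathcal{Q}$ of odd primes. The limit can be uniformly approximated by Hamiltonian diffeomorphisms, and hence by non-degenerate ones. So, after finitely many primes are removed from $\mathcal{Q}$, there is a single non-degenerate $\psi \in \Ham(M,\om)$ with $d_{C^0}(g^q,\psi)<\delta$ for all $q \in \mathcal{Q}$.

For each $q \in \mathcal{Q}$ choose $h_q \in \Ham(M,\om)$ so close to $g$ that
\[ h_q(B) \cap B = \emptyset, \qquad d_{C^0}(h_q^q\psi^{-1},\id) = d_{C^0}(h_q^q,\psi) < \delta. \]
Property (\ref{capacity}), Theorem \ref{thm: ineq} and the choice of $\delta$ yield
\[ \pi r^2 \leq \gamma_q(h_q) \leq \frac{C(\psi)}{q} + \frac{\pi r^2}{2}. \]
This fails for large $q \in \mathcal{Q}$, so no subsequence of the prime iterates of $g$ converges.

The prime iterates of an element of a compact subgroup do have a convergent subsequence. Hence every compact subgroup of $\ol{\Ham}(M,\om)$ is trivial, which completes the proof of Theorem \ref{thm: iterates}. The image of $\Z_p$ under a continuous homomorphism is such a subgroup, and Theorem \ref{thm: main} follows.
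\end{proof}

\begin{rmk}
The Hofer-geometric statement \cite[Theorem 3]{S} follows in the same way. Suppose that $h \in \Ham(M,\om)$ and that $(h^q)$ is Hofer-Cauchy along an infinite set of primes. Given $\eps>0$, some non-degenerate $\psi$ is within Hofer distance $\eps$ of infinitely many $h^q$. By (\ref{norm}), (\ref{capacity}) and Theorem \ref{thm: ineq}, any ball displaced by $h$ has $\pi r^2 \leq (4n+1)\eps$. Thus $h = \id$, and $\Ham(M,\om)$ has no non-trivial Hofer-compact subgroup.
\end{rmk}

\section{Outlook}

Polterovich has asked whether the positive iterates of a non-trivial Hamiltonian diffeomorphism of $(M,\om)$ stay a definite distance from the identity. For surfaces this was recently proved by Alizadeh-Shelukhin \cite{AS}, who also survey the problem. Theorem \ref{thm: iterates} is a weaker non-recurrence statement, valid in all dimensions and for homeomorphisms. A version of Lemma \ref{lma: descent} for arbitrary integers $q$, over a field allowed to depend on $q$, would settle the question by the argument above. We do not know whether such a version holds.

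\appendix

\section{Independence of the coefficient field}\label{app}

The arguments here are those of Kislev-Shelukhin \cite{KS} and Buhovsky-Humili\`ere-Seyfaddini \cite{BHS}; the first step for (\ref{continuity}) goes back to Seyfaddini \cite{Sey}. We write $\gamma = \gamma_\bK$ for an arbitrary field $\bK$.

\subsection{Property (\ref{stability})}
Let $HF^i(F)^{>a}$ be the cohomology of the subcomplex spanned by the orbits of action greater than $a$. Then $b_i(F)$ is the least $b \geq 0$ such that, for every $a$, a class in $HF^i(F)^{>a}$ that vanishes in $HF^i(F)$ already vanishes at level $a-b$. For $\eps > \gamma(\phi_F\phi_G^{-1})$, the interleaving of \cite[Theorem C]{KS} consists of a number $\sigma$ and maps
\[ HF^i(F)^{>a} \to HF^i(G)^{>a+\sigma} \to HF^i(F)^{>a-\eps}, \qquad a \in \R. \]
They commute with the maps induced by inclusions, and their composition is induced by inclusion. They are pair-of-pants products with representatives of the unit for $\phi_G\phi_F^{-1}$ and $\phi_F\phi_G^{-1}$, and so exist over any field. If a class at level $a$ vanishes in $HF^i(F)$, its image vanishes in $HF^i(G)$, hence at level $a+\sigma-b_i(G)$. Applying the second map, the class itself vanishes at level $a-b_i(G)-\eps$. Thus $b_i(F) \leq b_i(G)+\eps$.

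\subsection{Property (\ref{continuity})}
Let $X = M \times M$, with the form $\om \oplus \om$, and let $\eps>0$. None of the choices below involves $\bK$.

\emph{Step 1. For each open ball $U \subset X$ there is $\delta>0$ such that $\gamma(\chi)<2\eps$ whenever $\chi \in \Ham(X)$ is the identity on $U$ and $d_{C^0}(\chi,\id)<\delta$.}

Choose a Morse function $f$ on $X$ with all critical points in $U$. Scale it so that $\max f - \min f<\eps$ and the only fixed points of $\phi_f$ are the critical points. Outside their neighborhood $U_0 = U \cap \phi_f^{-1}(U)$, the map $\phi_f$ moves every point by at least some $\delta>0$. For $\chi$ as above, $\chi\phi_f$ has no fixed points outside $U_0$ and equals $\phi_f$ on $U_0$. Its fixed points are therefore the critical points of $f$.

The orbits through $U$ of a Hamiltonian generating $\chi$ form a connected family of closed orbits, on which the action is constant. Hence the spectrum of $\chi\phi_f$ consists of the critical values of $f$, shifted by a constant. By (\ref{norm}), $\gamma(\chi) \leq \gamma(\chi\phi_f)+\gamma(\phi_f) < 2\eps$.

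\emph{Step 2. The general case.}
Fix $o \in M$. In product Darboux coordinates centered at $(o,o)$, the swap $(x,y) \mapsto (y,x)$ is unitary. Cutting off a quadratic Hamiltonian, we obtain $\tau \in \Ham(X)$, supported in a small round ball $V$, that equals the swap on a concentric ball $V'$. Take a still smaller concentric ball $U$, and a ball $U'$ whose closure misses that of $V$. For $\phi \in \Ham(M,\om)$ put
\[ \kappa = (\phi \times \id)\,\tau^{-1}\,(\phi^{-1} \times \id)\,\tau, \qquad \kappa' = \kappa^{-1}(\phi \times \phi^{-1}). \]
Both maps tend uniformly to the identity as $\phi$ does. When $\phi$ is close enough to the identity, $\kappa = \id$ on $U'$ and $\kappa = \phi \times \phi^{-1}$ on $U$, so that $\kappa' = \id$ on $U$. By Step 1, for all $\phi$ in a $C^0$-neighborhood of the identity that is independent of $\bK$,
\[ \gamma(\phi \times \phi^{-1}) \leq \gamma(\kappa)+\gamma(\kappa') < 4\eps. \]
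Finally, the Floer complex of a split Hamiltonian $F \oplus G$ is the tensor product of those of $F$ and $G$. The K\"unneth formula gives $c(F \oplus G) \geq c(F)+c(G)$, and so $\gamma(\phi \times \phi^{-1}) \geq 2\gamma(\phi)$. Therefore $\gamma(\phi)<2\eps$. \qed

\begin{thebibliography}{99}

\bibitem{AS} H. Alizadeh and E. Shelukhin, \emph{Invariant sets and spectral rigidity of Hamiltonian diffeomorphisms}, arXiv:2610.12279.

\bibitem{BM} S. Bochner and D. Montgomery, \emph{Locally compact groups of differentiable transformations}, Ann. of Math. (2) \textbf{47} (1946).

\bibitem{BHS} L. Buhovsky, V. Humili\`ere and S. Seyfaddini, \emph{The action spectrum and $C^0$ symplectic topology}, Math. Ann. \textbf{380} (2021); arXiv:1808.09790.

\bibitem{KS} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. \textbf{25} (2021); arXiv:1810.09865.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

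\bibitem{OAI} OpenAI, \emph{The Hilbert-Smith conjecture in every finite dimension}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Pardon} J. Pardon, \emph{The Hilbert-Smith conjecture for three-manifolds}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem{P} L. Polterovich, \emph{Growth of maps, distortion in groups and symplectic geometry}, Invent. Math. \textbf{150} (2002).

\bibitem{RS} D. Repov\v{s} and E. \v{S}\v{c}epin, \emph{A proof of the Hilbert-Smith conjecture for actions by Lipschitz maps}, Math. Ann. \textbf{308} (1997).

\bibitem{Schwarz} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. \textbf{193} (2000).

\bibitem{Seidel} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{Sey} S. Seyfaddini, \emph{$C^0$-limits of Hamiltonian paths and the Oh-Schwarz spectral invariants}, Int. Math. Res. Not. (2013).

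\bibitem{S} E. Shelukhin, \emph{A symplectic Hilbert-Smith conjecture}, with an appendix by L. Polterovich, arXiv:2403.07195.

\bibitem{SW} E. Shelukhin and N. Wilkins, unpublished work, as described in \cite{S} and \cite{AS}.

\bibitem{SZ} E. Shelukhin and J. Zhao, \emph{The $\Z/p\Z$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. \textbf{19} (2021); arXiv:1905.03666.

\bibitem{U-sharp} M. Usher, \emph{The sharp energy-capacity inequality}, Commun. Contemp. Math. \textbf{12} (2010).

\bibitem{U-depth} M. Usher, \emph{Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013).

\end{thebibliography}

\end{document}
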